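\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathcal X}
\newcommand{\pp}{\mathfrak p}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}

\title[]{On central tensor factors of blocks with abelian defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{blocks, tensor factors, source algebras, isotypies.}
\subjclass[2020]{20C20, 20C11, 16S34}

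\begin{document}

\begin{abstract}
We prove that a block with abelian defect group $D$ and inertial quotient $E$ has the group algebra of $C_D(E)$ as a tensor factor over a complete discrete valuation ring of characteristic zero. This lifts the splitting theorem of Koshitani and K\"ulshammer from the residue field and answers a question of Fan on source algebras. The main step is that the block is isotypic to its Brauer correspondent in the centralizer of $C_D(E)$, as predicted by Brou\'e's conjecture.
\end{abstract}

\maketitle

This paper is concerned with the commutative tensor factors of a block algebra that are forced by its local structure. For the group algebra of a finite $p$-group over $\mathbb F_p$, every commutative tensor factor is isomorphic to the group algebra of a direct factor of the group. This is due to Carlson and Kov\'acs \cite{CK} for abelian groups, and to Garc\'{\i}a-Lucas, del R\'{\i}o and Sakurai \cite{GRS} in general. A block, by contrast, may have such a factor although the group is indecomposable. A small example closes the paper.

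Let $\OO$ be a complete discrete valuation ring of characteristic zero whose residue field $k$ is algebraically closed of characteristic $p$. The basic result on blocks is the following splitting theorem.

\begin{theorem}\cite{KK}\label{KK}
Let $N$ be a normal subgroup of $p$-power index in a finite group $G$, and let $b$ be a $G$-stable block of $kN$. Suppose that $b$, as a block of $kG$, has an abelian defect group $D$ in which $D\cap N$ has a complement. Then $kGb\cong kNb\otimes_k k(G/N)$.
\end{theorem}

As far as we know, it has remained open whether this holds over $\OO$. The lack of such a statement had to be circumvented in the work on Donovan's conjecture over $\OO$ \cite{EEL}. We remove the restriction.

\begin{theorem}\label{split}
Let $N$ be a normal subgroup of $p$-power index in a finite group $G$, and let $b$ be a $G$-stable block of $\OO N$. Suppose that $b$, as a block of $\OO G$, has an abelian defect group $D$ in which $D\cap N$ has a complement. Then $\OO Gb\cong \OO Nb\otimes_\OO \OO(G/N)$.
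\end{theorem}

The problem also makes sense without a normal subgroup. Let $b$ be any block of $\OO G$ with abelian defect group $D$ and inertial quotient $E$, so that $D=[D,E]\times C_D(E)$. By \cite{Puig00}, a source algebra $A$ of $b$ has a $D$-stable unital subalgebra $A_0$, its \emph{hyperfocal subalgebra}, which contains the image of $[D,E]$ and satisfies $A=\bigoplus_{r\in C_D(E)}A_0r$. The following question goes back to Fan \cite{Fan}.

\begin{question}\label{FanQ}
Is $\OO C_D(E)$ a tensor factor of $A$?
\end{question}

Over $k$ it was settled by K\"ulshammer, Okuyama and Watanabe \cite{KOW}. We answer it over $\OO$.

\begin{theorem}\label{source}
For every block $b$ of $\OO G$ with abelian defect group, $A\cong A_0\otimes_\OO \OO C_D(E)$. Moreover, $\OO Gb\cong B_0\otimes_\OO \OO C_D(E)$ for an algebra $B_0$ Morita equivalent to $A_0$.
\end{theorem}

Both theorems are deduced from a statement on characters. Its relevance to Question~\ref{FanQ} was pointed out by Watanabe \cite{Wat00}.

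\begin{theorem}\label{isotypy}
Suppose that $\OO$ contains a primitive $|G|$-th root of unity. Let $b$ be a block of $\OO G$ with abelian defect group $D$, let $(D,b_D)$ be a maximal $b$-Brauer pair, let $R\le C_D(E)$ and let $(R,b_R)\le (D,b_D)$. Then $b$ is isotypic to the block $b_R$ of $C_G(R)$.
\end{theorem}

Watanabe proved that $b$ and $b_R$ have the same numbers of ordinary and of modular irreducible characters \cite{Wat91}, and obtained an isotypy when $[D,E]$ is cyclic \cite{Wat05}. Since $N_G(D,b_D)\le C_G(R)$, Theorem~\ref{isotypy} is predicted by Brou\'e's isotypy conjecture \cite{Broue}, and it reduces that conjecture to blocks for which $C_D(E)$ is central in $G$.

One step of our argument has a parallel in \cite{GRS}. There a commutative factor is controlled by a central unit of $p$-power order, which is exchanged for a group element with the same class in an abelian quotient. We make the exchange in the opposite direction: each $r\in C_D(E)$ is replaced by a central unit of the same order and the same degree in the grading by $D/[D,E]$. The difficulty is to control the order. We build the isotypy one subgroup at a time, by the method of local systems of Puig and Usami \cite{PU}. The new ingredient is a homogeneous unit in a block of the ring of class functions on commuting pairs. It transfers integrality from the nonzero degrees to degree zero, and a norm estimate then turns the resulting congruence into an equality.

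\bigskip

We first fix the notation. Let $K$ be the field of fractions of $\OO$ and $\pp$ its maximal ideal. Until the proof of Theorems~\ref{split} and~\ref{source}, $K$ contains the $|H|$-th roots of unity for every group $H$ that occurs. Class functions on $H$ carry the bilinear form $\GEN{\alpha,\beta}=|H|^{-1}\sum_x\alpha(x)\beta(x^{-1})$, and Brauer characters are extended by zero. We refer to \cite{Thev} for Brauer pairs and pointed groups.

Let $b$ be a block of $\OO G$ with abelian defect group $D$, let $(D,b_D)$ be a maximal $b$-Brauer pair, and put $E=N_G(D,b_D)/C_G(D)$, a $p'$-subgroup of $\mathrm{Aut}(D)$. For $P\le D$, let $b_P$ be the block of $\OO C_G(P)$ with $(P,b_P)\le(D,b_D)$. It has defect group $D$ and inertial quotient $E_P=C_E(P)$. For $u\in D$ we abbreviate $P\GEN{u}$ to $Pu$. Put
$$L_P=\Z\,\Irr(b_P),\qquad \CF_P=K\,\Irr(b_P),\qquad V_P=K\,\IBr(b_P).$$
An element $x\in E$ maps these onto the corresponding objects for ${}^xP$, and $E_P$ acts trivially on them.

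Define $d^u\colon \CF_P\to V_{Pu}$ by $(d^u\eta)(s)=\eta(usb_{Pu})$ for $p$-regular $s\in C_G(Pu)$. For $\varphi\in V_{Pu}$, let $e^u\varphi$ be the class function on $C_G(P)$ that takes the value $\varphi(s)$ at $us$ and vanishes outside the $p$-section of $u$. We use the following known facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} (Brauer's second main theorem.) We have $e^{{}^xu}({}^x\varphi)=e^u\varphi\in\CF_P$ for $x\in E_P$, and
$$\CF_P=\bigoplus_{u\in D/E_P}e^uV_{Pu},\qquad \eta=\sum_{u\in D/E_P}e^ud^u\eta,\qquad \GEN{e^u\varphi,\eta}=\GEN{\varphi,d^{u^{-1}}\eta},$$
where $D/E_P$ is a set of orbit representatives. Also $d^1L_P=\Z\,\IBr(b_P)$, and $\eta$ is $\OO$-valued if and only if $d^u\eta\in\OO\,\IBr(b_{Pu})$ for all $u$.

\item\label{F2} (Brauer \cite{Brauer}; all subsections are major, as $D$ is abelian.) If $\chi\in\Irr(b_P)$ and $u\in D$, then $d^u\chi\ne0$. If $\chi$ has height zero, then $|D|\GEN{d^u\chi,d^{u^{-1}}\chi}\in\OO^\times$.

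\item\label{F3} (Brou\'e and Puig \cite{BP1}.) For $\lambda\in\Irr(D/[D,E_P])$, the operator defined by $d^u(\lambda*\eta)=\lambda(u)d^u\eta$ permutes $\Irr(b_P)$. This action preserves degrees, and it is free by \ref{F2}. If $E_P=1$, then it is transitive and $|\IBr(b_P)|=1$ \cite{BP2}.

\item\label{F4} (Puig \cite{Puig81}.) Let $v$ be a $p$-element of a finite group $H$, let $j\in(\OO H)^{\GEN v}$ be an idempotent and let $\chi\in\Irr(H)$. Then $\chi(vj)$ is the scalar product of the function $s\mapsto\chi(vs)$ with the Brauer character of $kC_H(v)\Br_{\GEN v}(j)$.
\end{enumerate}

Let $Z\le P$. We call $\eta\in\CF_P$ \emph{$Z$-invariant} if $d^{uz}\eta=d^u\eta$ for all $u\in D$ and $z\in Z$. Equivalently, $\eta$ is inflated from $C_G(P)/Z$. Each $\phi\in\IBr(b_P)$ equals $d^1\beta$ for some $Z$-invariant $\beta\in L_P$, and then
\begin{equation}\label{proj}
|Z|\GEN{\varphi,\phi}=\GEN{\textstyle\sum_{z\in Z}e^z\varphi,\ \beta}\qquad(\varphi\in V_P).
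\end{equation}

Now let $b'$ be a block of a group $G'$ with the same $D$ and $E$. Its objects are marked with a prime. Let $\XX$ be an $E$-stable set of subgroups of $D$ that is closed under taking overgroups. A \emph{local system} on $\XX$ is an $E$-equivariant family of bijective isometries $J_P\colon V_P\to V'_P$, for $P\in\XX$, such that each of the isometries
$$I_P\colon\CF_P\to\CF'_P,\qquad I_Pe^u=e^uJ_{Pu}\quad(u\in D),$$
maps $L_P$ onto $L'_P$. Thus $I_P$ is a bijection with signs between irreducible characters, it commutes with $*$, and $d^uI_P=J_{Pu}d^u$. By \ref{F1}, $I_P$ and its inverse preserve $\OO$-valued functions, as well as functions supported on $p$-regular elements. So $I_P$ is a perfect isometry, and a local system on the set of all subgroups is an isotypy \cite{Broue}.

\begin{proposition}\label{extension}
Let $(J_U)$ be a local system on $\XX$, and let $P$ be maximal among the subgroups of $D$ outside $\XX$. If $C_D(E_P)\neq P$, then the local system extends to $\XX\cup\{{}^xP: x\in E\}$.
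\end{proposition}

In the next four lemmas the hypotheses of Proposition~\ref{extension} are in force, and we replace $G$ and $G'$ by $C_G(P)$ and $C_{G'}(P)$. So $P$ is central, $E=E_P$ and $P\cap[D,E]=1$. We write $L=L_P$ and $\CF=\CF_P$. Let $\CF^{\mathrm s}$ be the sum of the spaces $e^uV_{Pu}$ with $u\notin P$. The local system gives an isometry
$$I^{\mathrm s}\colon\CF^{\mathrm s}\to\CF'^{\,\mathrm s},\qquad I^{\mathrm s}e^u=e^uJ_{Pu}\quad(u\notin P).$$

The last assertion of the first lemma is the starting point of \cite{PU}. We prove it in the form that we need.

\begin{lemma}\label{glue}
For every $\eta\in L$ there is $\eta'\in L'$ such that $d^u\eta'=J_{Pu}d^u\eta$ for all $u\notin P$. Moreover, $I^{\mathrm s}$ maps $L\cap\CF^{\mathrm s}$ onto $L'\cap\CF'^{\,\mathrm s}$.
\end{lemma}

\begin{proof}
Consider families $\varphi=(\varphi_U)_{P\le U\le D}$ with $\varphi_U\in V_U$, not necessarily $E$-equivariant. For $\lambda\in\Irr(D)$ put
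$$\chi_U(\lambda,\varphi)=\sum_{v\in D}\lambda(v)\,e^v\varphi_{Uv}\in\CF_U.$$

Let $P\le S\le D$, and let $j$ be a primitive idempotent of $(\OO G)^S$ with $\Br_S(j)b_S\ne0$. For $P\le U\le S$, the idempotent $\Br_U(j)$ belongs to the block $b_U$, because $(U,b_U)\le(S,b_S)$. Let $|S|\varphi_U$ be the Brauer character of $kC_G(U)\Br_U(j)$, and put $\varphi_U=0$ if $U\not\le S$. We call such a family \emph{basic}. If $U\le S$ and $j_U\in(\OO C_G(U))^S$ is an idempotent lifting $\Br_U(j)$, then \ref{F1} and \ref{F4} give
$$\GEN{\chi_U(\lambda,\varphi),\chi}=\frac1{|S|}\sum_{v\in S}\lambda(v)\chi(v^{-1}j_U)\qquad(\chi\in\Irr(b_U)).$$
So $\chi_U(\lambda,\varphi)$ is the character of $\OO C_G(U)j_U\otimes_{\OO S}\OO_\lambda$. In particular, $\chi_U(\lambda,\varphi)\in L_U$ for all $U$.

We claim that the characters $\chi_P(\lambda,\varphi)$ with $\varphi$ basic generate $L$. By Brauer's induction theorem, $L$ is generated by the $b$-components of the characters induced from linear characters of nilpotent subgroups, and these subgroups may be taken to contain $P$. Such a component is afforded by $\OO Gf\otimes_{\OO S}\OO_\lambda$, where $S\ge P$ is a $p$-subgroup, $\lambda$ is a linear character of $S$ and $f\in(\OO Gb)^S$ is an idempotent. We may assume that $f$ is primitive. By Puig's form of Green's theorem \cite[Theorem 23.1]{Thev}, $f=\mathrm{Tr}_{S_1}^S(j)$, where $j$ is a primitive idempotent of $(\OO G)^{S_1}$ with $\Br_{S_1}(j)\neq0$, and the conjugates of $j$ by representatives of $S/S_1$ are orthogonal. Then $P\le S_1$ and the module is isomorphic to $\OO Gj\otimes_{\OO S_1}\OO_\lambda$. After conjugation, $S_1\le D$ and $\Br_{S_1}(j)b_{S_1}\ne0$. As $\lambda|_{S_1}$ extends to $D$, the claim follows.

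Next we claim that a family $\varphi$ with $\chi_U(1,\varphi)\in L_U$ for all $U>P$ agrees, on all $U>P$, with an integral combination of basic families. Let $S>P$ be maximal with $\varphi_S\ne0$. Then $\sum_{z\in S}e^z\varphi_S=\chi_S(1,\varphi)\in L_S$. By \eqref{proj}, $|S|\varphi_S$ is an integral combination of projective indecomposable characters of $b_S$. Every primitive idempotent of $kC_G(S)b_S$ lifts to a primitive idempotent of $(\OO G)^S$. So we can make $\varphi_S$ zero by subtracting basic families attached to $S$. This affects only subgroups of $S$, and the claim follows by induction.

To prove the first assertion we may take $\eta=\chi_P(\lambda,\varphi)$ with $\varphi$ basic. For $U>P$ we have $\chi_U(1,J\varphi)=I_U\chi_U(1,\varphi)\in L'_U$. Hence there is an integral combination $\varphi'$ of basic families for $b'$ with $\varphi'_U=J_U\varphi_U$ for all $U>P$. Then $\eta'=\chi_P(\lambda,\varphi')$ is as required.

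By symmetry, $I^{\mathrm s}$ maps the orthogonal projection of $L$ in $\CF^{\mathrm s}$ onto that of $L'$. The dual lattices of these projections are $L\cap\CF^{\mathrm s}$ and $L'\cap\CF'^{\,\mathrm s}$.
\end{proof}

Since $C_D(E)\ne P$, we can fix $\theta\in\Irr(D/P[D,E])$ of order $p$ and $g\in C_D(E)$ with $\omega=\theta(g)\ne1$. For $i\in\Z/p\Z$, an element $\eta$ of some $\CF_U$ has \emph{degree} $i$ if $\theta*\eta=\omega^i\eta$. The elements of $\CF$ of nonzero degree lie in $\CF^{\mathrm s}$.

\begin{lemma}\label{bijection}
There is an isometry $I\colon L\to L'$, onto $L'$, that commutes with $\theta*$ and agrees with $I^{\mathrm s}$ in nonzero degrees. If $p=2$, then $I$ may be replaced by $-\theta*I$ on any set of $\theta$-orbits of $\Irr(b)$. Every such $I$ preserves $P$-invariance.
\end{lemma}

\begin{proof}
The elements of $L$ with zero component in degree $0$ form an orthogonal sum of root lattices of type $A_{p-1}$, one for each $\theta$-orbit in $\Irr(b)$. By Lemma~\ref{glue}, $I^{\mathrm s}$ maps this lattice onto its counterpart in $L'$, so it matches the irreducible components. An isometry between two such components is, up to sign, induced by a bijection between the orbits. This bijection commutes with $\theta*$, because the symmetric group acts faithfully on $A_{p-1}$. This gives $I$, and the freedom for $p=2$ is clear. Finally, $\chi\in\Irr(b)$ is $P$-invariant if and only if $\chi-\theta*\chi$ is, and $I^{\mathrm s}$ and its inverse preserve $P$-invariance.
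\end{proof}

It remains to compare $I$ and $I^{\mathrm s}$ in degree $0$. For this we use a block version of the ring of equivariant vector bundles on $G$, that is, of the representation ring of its Drinfeld double \cite{Lus,Wit}.

Let $\FF$ be the space of $E$-equivariant families $F=(F_v)_{v\in D}$ with $F_v\in\CF_{Pv}$. It is a split semisimple commutative algebra under the componentwise convolution $(\alpha\star\beta)(x)=\sum_y\alpha(y)\beta(y^{-1}x)$. Indeed, for $\psi\in\Irr(b_{Pv})$,
$$F_v\star\psi=\frac{|C_G(v)|}{\psi(1)}\GEN{F_v,\psi}\psi .$$
We call these scalars the \emph{eigenvalues} of $F$. The identity of $\FF$ is denoted by $\mathbf 1$. By \ref{F1}, there is an involution $F\mapsto F^t$ of $\FF$ defined by
$$d^vF^t_u=d^uF_v\qquad(u,v\in D).$$
Put
$$\MM=\{F\in\FF : F^t_u\in\OO L_{Pu}\text{ for all }u\in D\}.$$
Let $\FF^i$ consist of the $F$ whose components all have degree $i$. Equivalently, $F^t_u=0$ unless $\theta(u)=\omega^i$. As $\theta*$ permutes the irreducible characters and preserves their values at $1$, this is a grading of the algebra $\FF$. Clearly $\MM=\bigoplus_i\MM^i$, where $\MM^i=\MM\cap\FF^i$. Finally, let $\NN$ be the set of $\alpha\in\CF$ for which the family with $F_v=\alpha$ for $v\in P$, and $F_v=0$ for $v\notin P$, lies in $\MM$.

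\begin{lemma}\label{ring}
The following hold.
\begin{enumerate}[(a)]
\item\label{ring1} $\MM$ is a unital subring of $\FF$. An element of $\MM$ is a unit of $\MM$ as soon as one of its eigenvalues is in $\OO^\times$.
\item\label{ring2} $\MM^1$ contains a unit of $\MM$.
\item\label{ring3} Let $\alpha\in\NN$ and $\chi\in\Irr(b)$. Then $|P|\GEN{\alpha,\chi}\in\OO$ and $\alpha(1)\in|G:P|\OO$. If $\alpha$ is $P$-invariant, then $\GEN{\alpha,\chi}\in\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{ring1} Let $\FF(G)$ be the algebra of conjugation invariant functions $f(v,x)$, where $v$ is a $p$-element of $G$ and $x\in C_G(v)$, with convolution in $x$. It has one direct factor for each block of $G$. The factor for $b$ consists of the $f$ such that each $f(v,\cdot)$ involves only blocks of $C_G(v)$ that induce $b$. Taking the $b_{Pv}$-components for $v\in D$ identifies this factor with $\FF$. Put $f^t(u,vs)=f(v,us)$, for commuting $p$-elements $u,v$ and $p$-regular $s\in C_G(u,v)$. By the second main theorem, this involution preserves each factor and induces $F\mapsto F^t$ on $\FF$.

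Let $\MM(G)$ be the set of $f$ with $f^t(u,\cdot)\in\OO\,\Irr(C_G(u))$ for all $u$. It is the direct sum of its intersections with the factors, and $\MM(G)\cap\FF=\MM$. By Brauer's characterization of characters over $\OO$, for which $p$-elementary subgroups suffice, $f\in\MM(G)$ if and only if
\begin{equation}\label{pairs}
f(\cdot,x)|_S\in\OO\,\Irr(S)\quad\text{for all }x\in G\text{ and all }p\text{-subgroups }S\le C_G(x).
\end{equation}
Let $f,f'\in\MM(G)$, and fix $x$ and $S$ as in \eqref{pairs}. As a function of $v\in S$,
$$\sum_{y\in C_G(v)}f(v,y)f'(v,y^{-1}x)=\sum_{y}\mathrm{Ind}_{C_S(y)}^S\big(f(\cdot,y)f'(\cdot,y^{-1}x)\big)(v),$$
where $y$ on the right runs over representatives of the orbits of $S$ acting on $G$ by conjugation. So $\MM(G)$ is closed under multiplication. It contains the identity, which is the characteristic function of $x=1$. Hence $\MM$ is a unital subring of $\FF$.

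Let $f\in\MM$. Then $f(v,\cdot)$ is $\OO$-valued, and so corresponds to a central element of $\OO C_G(v)$. The eigenvalues of $f$ are the values of the central characters on these elements. By \eqref{pairs}, $f(v,x)\equiv f(1,x)\bmod\pp$. Thus, modulo $\pp$, the element for $v$ is the image of the element for $1$ under the Brauer homomorphism. Therefore all eigenvalues of $f$ lie in $\OO$ and are congruent modulo $\pp$. If they are units, then $f^{-1}\in\OO[f]$.

\ref{ring2} Take $\chi\in\Irr(b)$ of height zero, and $\beta\in\OO L_{Pg}$ with $d^1\beta=d^g\chi$. Define $y\in\MM^1$ by $y^t_g=\beta$ and $y^t_u=0$ for $u\ne g$. Then $y_1=e^gd^g\chi$, and the eigenvalue of $y$ at $\chi$ is a unit by \ref{F2}.

\ref{ring3} For the family $F$ attached to $\alpha$ we have $F^t_u=\sum_{z\in P}e^zd^u\alpha$. By \eqref{proj}, $|P|\GEN{d^u\alpha,\phi}\in\OO$ for all $\phi\in\IBr(b_{Pu})$. Hence, for every $\OO$-valued $\beta\in\CF$, each term of
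$$\GEN{\alpha,\beta}=\sum_{u\in D/E}\GEN{d^u\alpha,d^{u^{-1}}\beta}$$
lies in $|P|^{-1}\OO$. Taking $\beta=\chi$ and $\beta=\mathbf 1_1$ gives the first two assertions, since $\GEN{\alpha,\mathbf 1_1}=\alpha(1)/|G|$. Suppose that $\alpha$ is $P$-invariant. If $\chi$ is not, then $\GEN{\alpha,\chi}=0$. If it is, then the terms for $\beta=\chi$ are constant on the orbits of $P$ acting on $D/E$ by translation. This action is free, as $P\cap[D,E]=1$.
\end{proof}

The next lemma is the heart of the argument. For $p=2$ it uses the theorem of Kessar and Malle \cite{KM} that all irreducible characters of a block with abelian defect groups have height zero.

\begin{lemma}\label{key}
There is an isometry from the lattice of $P$-invariant elements of $L$ onto that of $L'$ which agrees with $I^{\mathrm s}$ on the elements lying in $\CF^{\mathrm s}$.
\end{lemma}

\begin{proof}
Put $n=|D:P|$. Suppose first that $p=2$ and $n\le4$. The odd order group $E$ fixes a nontrivial element of $D/P$, so it acts trivially on $D/P$, and $E=1$. By \ref{F3}, the $P$-invariant characters in $\Irr(b)$ form one regular orbit under $\Irr(D/P)$. Hence the $P$-invariant elements of $L\cap\CF^{\mathrm s}$ form a root lattice of type $A_{n-1}$, and likewise for $b'$. Every isometry between these lattices is induced by a bijection with signs. So Lemma~\ref{glue} gives the result. From now on $n\ge8$ if $p=2$.

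We show that a suitable $I$ as in Lemma~\ref{bijection} has the required property. The $P$-invariant elements of degree $0$ in $\CF^{\mathrm s}$ are spanned by the functions
$$\eta=\sum_{z\in P}e^{uz}d^1\psi,\qquad u\in\ker\theta\setminus P,\quad \psi\in\Irr(b_{Pu})\text{ and $P$-invariant}.$$
So it suffices to prove that $\xi=I\eta-I^{\mathrm s}\eta$ is zero for each such $\eta$. Note that $\xi$ is $P$-invariant and has degree $0$.

\smallskip
\emph{The size of $\xi$.} Let $\zeta$ be a primitive $|D|$-th root of unity. Generalized decomposition numbers lie in $\Z[\zeta]$, and inverse Cartan matrices have entries in $\Z[1/p]$. So the coefficients $\GEN{\eta,\chi}$ lie in $\Z[\zeta,1/p]$. The same holds for $I\eta$, and for $I^{\mathrm s}\eta=\sum_ze^{uz}d^1I_{Pu}\psi$.

Fix any embedding of $\mathbb Q(\zeta)$ in $\mathbb C$, and let $\|\cdot\|$ be the Hermitian norm in the basis of irreducible characters. The automorphism $\zeta\mapsto\zeta^a$, applied to the coefficients of $\eta$, replaces $u$ by $u^a$ in its definition. The elements $uz$ lie in distinct $E$-orbits, so \ref{F1} gives
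$$\|\eta\|^2=\|I\eta\|^2=\|I^{\mathrm s}\eta\|^2=|P|m,\qquad\text{where } m=\GEN{d^1\psi,d^1\psi}>0.$$

Let $C=C_D(E_{Pu})$. By \ref{F3}, there are $|C|$ distinct characters $\lambda*\psi$, and each has scalar product $m$ with $d^1\psi$. Bessel's inequality gives $m\le1/|C|$. Equality forces $d^1\psi$ to be the average of the $\lambda*\psi$. By \ref{F2} this means $[D,E_{Pu}]=1$, that is, $C=D$. As $C$ contains $P$, $u$ and $g$, we have $|C:P|\ge p^2$. So $|P|m\le p^{-2}$, and the inequality is strict if $p=2$, because then $n\ge8$. Hence
\begin{equation}\label{small}
\|\xi\|<1\quad\text{for every embedding of }\mathbb Q(\zeta).
\end{equation}
Since $\mathbb Q(\zeta)$ has only one prime above $p$, we also note that $\Z[\zeta,1/p]\cap\OO=\Z[\zeta]$.

\smallskip
\emph{Comparison of the rings.} Define $\tilde I\colon\FF\to\FF'$ by applying $I_{Pv}$ to the components with $v\notin P$, and $I$ to those with $v\in P$. Let $F\in\FF^i$ with $i\ne0$, and let $w\notin P$. Then $d^w(\tilde IF)_v=J_{P\GEN{v,w}}d^wF_v$ for all $v$, because $I=I^{\mathrm s}$ in degree $i$. That is, $(\tilde IF)^t_w=I_{Pw}F^t_w$. Therefore
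\begin{equation}\label{nonzero}
\tilde I(\MM^i)=\MM'^{\,i}\qquad(i\not\equiv0\bmod p).
\end{equation}

The bijections between irreducible characters that underlie $\tilde I$ define a graded algebra isomorphism $\sigma\colon\FF\to\FF'$ which preserves eigenvalues. We have $\tilde I(F)=c\,\sigma(F)$, where $c=\tilde I(\mathbf 1)$ is an invertible element of $\FF'$ of degree $0$.

Let $y\in\MM^1$ be a unit. Then $\MM^i=y^i\MM^0$ for every integer $i$, and $\MM^0=\{F\in\FF^0:F\MM^1\subseteq\MM^1\}$. The same holds for $\MM'$. So \eqref{nonzero} yields $\sigma(\MM^0)=\MM'^{\,0}$, and shows that $c\,\sigma(y)^i$ is a unit of $\MM'$ whenever $p\nmid i$. Taking $i=\pm1$, and $i=1,2$ for odd $p$, we obtain
\begin{equation}\label{unit}
c^2\in\MM'^{\,\times},\qquad\text{and}\qquad c\in\MM'^{\,\times}\ \text{ if $p$ is odd}.
\end{equation}

Now define $F\in\MM^0$ and $F'\in\MM'^{\,0}$ by $F^t_{uz}=\psi$ and $F'^{\,t}_{uz}=I_{Pu}\psi$ for $z\in P$, with zero on all other $E$-orbits of $D$. Then
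\begin{equation}\label{test}
(\tilde IF-F')_v=\xi\quad\text{for }v\in P,\qquad(\tilde IF-F')_v=0\quad\text{for }v\notin P.
\end{equation}

\smallskip
\emph{The case of odd $p$.} By \eqref{unit}, $\tilde IF=c\,\sigma(F)\in\MM'$, so $\xi\in\NN'$ by \eqref{test}. By Lemma~\ref{ring}\ref{ring3}, the coefficients of $\xi$ lie in $\OO$, and hence in $\Z[\zeta]$. By \eqref{small} they are zero.

\smallskip
\emph{The case $p=2$.} We first choose $I$, independently of $\eta$. Block idempotents are supported on $p$-regular elements, so $\mathbf 1_v\in V_{Pv}$. Thus $\mathbf 1^t_1\in\OO L$ satisfies $d^v\mathbf 1^t_1=\mathbf 1_v$. By Lemma~\ref{glue}, there is $\beta\in\OO L'$ with $d^v\beta=J_{Pv}\mathbf 1_v=c_v$ for all $v\notin P$. Since $\mathbf 1_{vz}=\mathbf 1_v$ for $z\in P$, we may discard the constituents of $\beta$ that are not $P$-invariant. Define $h\in\MM'^{\,0}$ by $h^t_1=\beta$ and $h^t_w=0$ for $w\ne1$. Then $h_v=c_v$ for $v\notin P$. So $h$ is a unit of $\MM'$, by \eqref{unit} and Lemma~\ref{ring}\ref{ring1}.

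The element $q=(c/h)^2-\mathbf 1$ of $\MM'^{\,0}$ has $q_v=0$ for $v\notin P$ and $q_v=q_1$ for $v\in P$. So $q_1\in\NN'$. All characters of $b'$ have height zero, so Lemma~\ref{ring}\ref{ring3} shows that the eigenvalues of $q$ lie in $n\OO$. As $n\geq8$, the binomial series for $\sqrt{\mathbf 1+q}$ converges. Its sum is $\mathbf 1+q/2+\delta$, where $\delta\in\FF'^{\,0}$ has eigenvalues in $(n^2/8)\OO$.

The eigenvalues of $c/h$ agree with those of this square root for $v\notin P$. For $v\in P$ they agree up to signs, which are independent of $v$ and constant on $\theta$-orbits. Replacing $I$ by $-\theta*I$ on an orbit changes the sign of $c_1$ on the corresponding orbit, and does not change $h$ or $q$. So we can choose $I$ such that
$$c=h(\mathbf 1+q/2+\delta).$$

Put $H=h\,\sigma(F)\in\MM'^{\,0}$, so that $\tilde IF=(\mathbf 1+q/2+\delta)H$. By \eqref{test}, $H_v=F'_v$ for $v\notin P$. Also $H_v=H_1$ for $v\in P$, and $H_1$ is $P$-invariant, being a convolution multiple of $I\eta$. Now
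$$\xi=(H-F')_1+\tfrac12(qH)_1+(\delta H)_1,$$
where $(H-F')_1$ and $(qH)_1$ are $P$-invariant elements of $\NN'$.

As $H_1$ is an $\OO$-valued class function on $G'/P$, its coefficient at $\chi$ lies in $\chi(1)|G':P|^{-1}\OO=n^{-1}\OO$. So the coefficients of $(\delta H)_1$ lie in $(n/8)\OO\subseteq\OO$. They are constant on $\theta$-orbits, whence $(\delta H)_1(1)\in2|G':D|\OO$. Together with Lemma~\ref{ring}\ref{ring3}, this gives
\begin{equation}\label{two}
2\xi\in\OO L'\qquad\text{and}\qquad\xi(1)\in2|G':D|\OO.
\end{equation}

Write $2\xi=\sum a_\chi(\chi+\theta*\chi)$, summing over representatives of the $\theta$-orbits. Then $a_\chi\in\Z[\zeta]$, and $\sum|a_\chi|^2<2$ for every embedding, by \eqref{small}. Since $\zeta$ has $2$-power order, the average of $|a|^2$ over all embeddings is the sum of the squares of the coordinates of $a$ in the power basis of $\Z[\zeta]$. So if $\xi\ne0$, then exactly one $a_\chi$ is nonzero, and it is a root of unity. But then $\xi(1)=a_\chi\chi(1)\in|G':D|\OO^\times$, contrary to \eqref{two}. Thus $\xi=0$.
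\end{proof}

\begin{proof}[Proof of Proposition~\ref{extension}]
Among the $P$-invariant functions in $\CF$, the orthogonal complement of those in $\CF^{\mathrm s}$ consists of the sums $\sum_{z\in P}e^z\varphi$ with $\varphi\in V_P$. So the isometry of Lemma~\ref{key} sends $\sum_ze^z\varphi$ to $\sum_ze^zJ_P\varphi$, for a bijective isometry $J_P\colon V_P\to V'_P$. The resulting map $I_P$ agrees with the isometry of Lemma~\ref{key} on $P$-invariant functions, and it commutes with $*$. As $P\cap[D,E_P]=1$, every irreducible character of $b_P$ or $b'_P$ has the form $\lambda*\chi$ with $\chi$ a $P$-invariant one. Hence $I_P(L_P)=L'_P$.

We return to the original groups and show that $J_P$ commutes with $N_E(P)$. If $p=2=|D:P|$, then $E_P=1$. By \ref{F3}, $N_E(P)$ acts trivially on $V_P$ and $V'_P$, and we are done.

In the other cases it suffices to show that $J_P$ is the only isometry for which $I_P(L_P)=L'_P$. Two such isometries differ by a signed permutation $T$ of $\Irr(b_P)$ with $d^uT=d^u$ for all $u\notin P$. As $T$ fixes $\chi-\theta*\chi$, either $T\chi=\chi$ or $T\chi=-\theta*\chi$. In the second case \ref{F2} gives $\theta(u)=-1$ for all $u\notin P$, so $p=2=|D:P|$. Thus $T=1$.

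Finally, we define the maps $J_{{}^xP}$ by conjugation.
\end{proof}

The three theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{isotypy}]
Take $G'=C_G(R)$ and $b'=b_R$. This block has the same $D$ and $E$ as $b$, and $b'_P=b_{PR}$. The identity maps form a local system on the set of subgroups of $D$ containing $R$. If $P$ does not contain $R$, then $C_D(E_P)\ge PR\ne P$. So repeated use of Proposition~\ref{extension} extends the local system to all subgroups of $D$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{split} and~\ref{source}]
Put $R=C_D(E)$. Suppose first that $K$ contains the $|G|$-th roots of unity. Let $\chi\mapsto\pm\chi'$ be the perfect isometry $I_1$ between $b$ and $b_R$ constructed above. By \cite[Th\'eor\`eme 1.5]{Broue}, it induces an isomorphism $Z(\OO Gb)\cong Z(\OO C_G(R)b_R)$ that matches the central characters $\omega_\chi$ and $\omega_{\chi'}$. For $r\in R$, let $z_r$ correspond to $rb_R$. Then $r\mapsto z_r$ is a homomorphism $R\to Z(\OO Gb)^\times$. As $I_1$ commutes with $*$,
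\begin{equation}\label{degree}
\omega_{\lambda*\chi}(z_r)=\lambda(r)\,\omega_\chi(z_r)\qquad(\lambda\in\Irr(D/[D,E]),\ \chi\in\Irr(b)).
\end{equation}

For general $\OO$, we perform this construction after adjoining the missing roots of unity, which have $p$-power order. If a Galois automorphism $\gamma$ of this extension raises them to the power $a$, then $d^u({}^\gamma\chi)=d^{u^a}\chi$. Since $\GEN{u^a}=\GEN u$, the map $I_1$ commutes with $\gamma$. So $z_r$ is fixed by $\gamma$, and $z_r\in\OO Gb$. It remains to find the degree of $z_r$, and for this we may again extend scalars.

In the situation of Theorem~\ref{split}, we have $G=ND$, the group $G/N$ is abelian, and $[D,E]\le D\cap N$. Projecting a complement of $D\cap N$ to $R$ along $[D,E]$ gives a complement $R_1\le R$. For $\lambda\in\Irr(G/N)$ we have $\lambda|_D*\chi=\lambda\chi$. So \eqref{degree} says that the automorphism $x\mapsto\lambda(x)x$ of $KG$ multiplies $z_r$ by $\lambda(r)$. Hence $z_r$ is supported on the coset $Nr$. As $z_r$ is a unit, $\OO Nb\,r=\OO Nb\,z_r$. Therefore
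$$\OO Gb=\bigoplus_{r\in R_1}\OO Nb\,z_r\cong\OO Nb\otimes_\OO\OO R_1 .$$

For Theorem~\ref{source}, write $A=i\OO Gi$ with $\Br_D(i)b_D\ne0$. For $\lambda\in\Irr(D/[D,E])$, let $\alpha_\lambda$ be the automorphism of $A$ that multiplies $A_0r$ by $\lambda(r)$. It is the identity modulo $\pp$, and $\alpha_\lambda(ui)=\lambda(u)ui$ for $u\in D$. So an idempotent $j\in A^{\GEN u}$ is conjugate to $\alpha_\lambda(j)$ in $A^{\GEN u}$, and
$$\chi(\alpha_\lambda(uj))=\lambda(u)\chi(uj)\qquad(\chi\in\Irr(b)).$$
Every local pointed element of $\OO Gb$ has a conjugate represented by such a pair $(u,j)$. By \ref{F4}, the irreducible character $\chi\circ\alpha_\lambda$ of $A$ is therefore the restriction of $\lambda*\chi$. Now \eqref{degree} gives $\alpha_\lambda(z_ri)=\lambda(r)z_ri$ for all $\lambda$, that is, $z_ri\in A_0r$. Hence
$$A=\bigoplus_{r\in R}A_0z_r\cong A_0\otimes_\OO\OO R.$$

The augmentation ideal of $\OO R$ lies in the radical of $A$. So the $A$-progenerator $i\OO G$ has the form $U\otimes_\OO\OO R$, for an $A_0$-progenerator $U$. Its endomorphism algebra is opposite to $\OO Gb$, and we may take $B_0=\mathrm{End}_{A_0}(U)^{\mathrm{op}}$.
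\end{proof}

\begin{remark}{\rm
The classification of finite simple groups enters only through \cite{KM}, and only for $p=2$. For odd $p$, the proofs of Theorems~\ref{split}, \ref{source} and~\ref{isotypy} do not depend on it.}
\end{remark}

Our arguments produce an isotypy but no equivalence of categories, and they do not show that the factor in Theorem~\ref{source} is as large as possible.

\begin{question}
Let $b$ be a block with abelian defect group $D$, and put $R=C_D(E)$.
\begin{enumerate}
\item Are $\OO Gb$ and $\OO C_G(R)b_R$ derived equivalent?
\item If $C$ is an abelian $p$-group and $\OO C$ is a tensor factor of $\OO Gb$, is $C$ isomorphic to a direct factor of $R$?
\end{enumerate}
\end{question}

The first would follow from Brou\'e's abelian defect group conjecture. The second is the analogue for blocks of the main theorem of \cite{GRS}.

The complement in Theorem~\ref{split} cannot be dispensed with, since $kC_{p^2}\not\cong kC_p\otimes_k kC_p$. Nor can the units $z_r$ be expected to come from the group. Let $p=3$ and $G=\mathrm{SL}_2(3)=Q_8\rtimes\GEN r$, let $t$ be the central involution, and let $b=(1-t)/2$. The three irreducible characters of $b$ have degree $2$, and their values at $r$ are the negatives of the cube roots of unity. So the isotypy of Theorem~\ref{isotypy}, for $R=\GEN r$, sends them to the negatives of three linear characters of $C_G(r)=\GEN r\times\GEN t$. If $\widehat r$ denotes the sum of the four conjugates of $r$, then
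$$z_r=-\tfrac12\,\widehat r\,b\qquad\text{and}\qquad\OO Gb=\OO Q_8b\otimes_\OO\OO\GEN{z_r}\cong M_2(\OO)\otimes_\OO\OO C_3,$$
although $G$ is directly indecomposable and acts faithfully on $\OO Gb$.

\begin{thebibliography}{KOW00}

\bibitem[Bra68]{Brauer}
R.~Brauer, \emph{On blocks and sections in finite groups. II}, Amer. J. Math. \textbf{90} (1968), 895--925.

\bibitem[Bro90]{Broue}
M.~Brou\'e, \emph{Isom\'etries parfaites, types de blocs, cat\'egories d\'eriv\'ees}, Ast\'erisque \textbf{181--182} (1990), 61--92.

\bibitem[BP80a]{BP1}
M.~Brou\'e and L.~Puig, \emph{Characters and local structure in $G$-algebras}, J. Algebra \textbf{63} (1980), 306--317.

\bibitem[BP80b]{BP2}
M.~Brou\'e and L.~Puig, \emph{A Frobenius theorem for blocks}, Invent. Math. \textbf{56} (1980), 117--128.

\bibitem[CK95]{CK}
J.~F. Carlson and L.~G. Kov\'acs, \emph{Tensor factorizations of group algebras and modules}, J. Algebra \textbf{175} (1995), 385--407.

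\bibitem[EEL20]{EEL}
C.~W. Eaton, F.~Eisele and M.~Livesey, \emph{Donovan's conjecture, blocks with abelian defect groups and discrete valuation rings}, Math. Z. \textbf{295} (2020), 249--264.

\bibitem[Fan97]{Fan}
Y.~Fan, \emph{Relative local control and the block source algebras}, Sci. China Ser. A \textbf{40} (1997), 785--798.

\bibitem[GRS24]{GRS}
D.~Garc\'{\i}a-Lucas, \'A.~del R\'{\i}o and T.~Sakurai, \emph{On commutative tensor factors of group algebras}, arXiv:2408.09036.

\bibitem[KM13]{KM}
R.~Kessar and G.~Malle, \emph{Quasi-isolated blocks and Brauer's height zero conjecture}, Ann. of Math. (2) \textbf{178} (2013), 321--384.

\bibitem[KK96]{KK}
S.~Koshitani and B.~K\"ulshammer, \emph{A splitting theorem for blocks}, Osaka J. Math. \textbf{33} (1996), 343--346.

\bibitem[KOW00]{KOW}
B.~K\"ulshammer, T.~Okuyama and A.~Watanabe, \emph{A lifting theorem with applications to blocks and source algebras}, J. Algebra \textbf{232} (2000), 299--309.

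\bibitem[Lus87]{Lus}
G.~Lusztig, \emph{Leading coefficients of character values of Hecke algebras}, Proc. Sympos. Pure Math. \textbf{47}, Part 2, Amer. Math. Soc., 1987, 235--262.

\bibitem[Pui81]{Puig81}
L.~Puig, \emph{Pointed groups and construction of characters}, Math. Z. \textbf{176} (1981), 265--292.

\bibitem[Pui00]{Puig00}
L.~Puig, \emph{The hyperfocal subalgebra of a block}, Invent. Math. \textbf{141} (2000), 365--397.

\bibitem[PU93]{PU}
L.~Puig and Y.~Usami, \emph{Perfect isometries for blocks with abelian defect groups and Klein four inertial quotients}, J. Algebra \textbf{160} (1993), 192--225.

\bibitem[Th\'e95]{Thev}
J.~Th\'evenaz, \emph{$G$-algebras and modular representation theory}, Oxford University Press, 1995.

\bibitem[Wat91]{Wat91}
A.~Watanabe, \emph{Notes on $p$-blocks of characters of finite groups}, J. Algebra \textbf{136} (1991), 109--116.

\bibitem[Wat00]{Wat00}
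A.~Watanabe, \emph{A remark on a splitting theorem for blocks with abelian defect groups}, RIMS K\^oky\^uroku \textbf{1140} (2000).

\bibitem[Wat05]{Wat05}
A.~Watanabe, \emph{On perfect isometries for blocks with abelian defect groups and cyclic hyperfocal subgroups}, Kumamoto J. Math. \textbf{18} (2005), 85--92.

\bibitem[Wit96]{Wit}
S.~J. Witherspoon, \emph{The representation ring of the quantum double of a finite group}, J. Algebra \textbf{179} (1996), 305--329.

\end{thebibliography}

\end{document}
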